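\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}{\par\addvspace{1mm}\textsc{Proof.} }{\quad$\blacktriangle$\par\addvspace{2mm}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the number of $n$-ary quasigroups of large odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $Q(n,k)$ for the number of $n$-ary quasigroups of order $k$ and $\Trd(n,k)$ for the largest number of disjoint trades in one of them. Potapov and Krotov conjectured that $\log\log Q(n,k)\sim\log\Trd(n,k)$ for fixed $k$. We prove this for all but finitely many $k$, in the stronger form $\Trd(n,k)\le\log_2Q(n,k)\le c_k\Trd(n,k)$. For these $k$ both quantities equal $\tau_k^{\,n+o(n)}$, where $\tau_k=k/2-o(1)$ as $k\to\infty$. For odd $k$, the best previous lower bound on the base of this exponential was less than $k/2-1$.
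\end{abstract}

\section{Introduction}

Let $\Sigma=\{0,1,\dots,k-1\}$. A \emph{$j$-face} of $\Sigma^n$ is a subset obtained by fixing $n-j$ coordinates; $1$-faces are \emph{lines} and $2$-faces are \emph{planes}. An \emph{$n$-ary quasigroup of order $k$}, or latin hypercube, is a function $f:\Sigma^n\to\Sigma$ that is bijective on every line. A nonempty set $\Omega\subseteq\Sigma^n$ is a \emph{trade} of $f$ if some $n$-ary quasigroup differs from $f$ exactly on $\Omega$. The number of all $n$-ary quasigroups on $\Sigma$ is denoted by $Q(n,k)$, and the largest number of pairwise disjoint trades of one such quasigroup by $\Trd(n,k)$. The changes on disjoint trades can be made independently, so
\begin{equation}\label{e:trivial}
\log_2Q(n,k)\ge\Trd(n,k).
\end{equation}

We are concerned with fixed $k$ and growing $n$. The asymptotics of $Q(n,4)$ was found in \cite{PK4}. For even $k$ one has $\Trd(n,k)=(k/2)^n$, see \cite{KPS,PK}. For odd $k\ge5$, Potapov and Krotov \cite{PK} proved that
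$$
\left(\frac{(k-1)(k-3)}4\right)^{n/2}<\log_2Q(n,k)=O\bigl((k-2)^n\bigr).
$$
They conjectured that $\log\log Q(n,k)\sim\log\Trd(n,k)$. They also asked for the asymptotics of $\log\Trd(n,k)$ for odd $k$, and noted that neither quantity was known to converge after division by $n$ \cite[Problems 1 and 2]{PK}.

The later permanent bound of Linial and Luria \cite{LL} was designed for $k\to\infty$, but it holds for all $n$ and $k$ and gives $\log_2Q(n,k)\le(k-1)(k/2)^n$.\footnote{Their bound is $\ln Q(n,k)\le k^nF(n,k)$, where $F(0,r)=\ln r$ and $F(n,r)=\frac1r\sum_{s\le r}F(n-1,s)$. By induction, $F(n,r)\le2^{-n}(r-1)\ln2$.} This settles the conjecture for even $k$, and we claim nothing new in that case. For odd $k$ an exponential gap remains between the bounds on $\log_2Q(n,k)$.

In this paper we show that (\ref{e:trivial}) is sharp up to a constant factor for every sufficiently large order. There is an absolute constant $k_0$ such that for all $k\ge k_0$ and all $n$
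$$
\Trd(n,k)\le\log_2Q(n,k)\le c_k\Trd(n,k),
$$
with $c_k$ depending on $k$ only. Moreover, for these $k$
$$
\lim_{n\to\infty}\frac{\log_2\log_2Q(n,k)}n=\lim_{n\to\infty}\frac{\log_2\Trd(n,k)}n=\log_2\tau_k,
$$
where $k/2-\tau_k\to0$ as $k\to\infty$. The proof has two independent parts. In Section~\ref{s:UB} we show that $\log_2Q(n,k)$ can grow faster than about $(k/2-1/8)^n$ only if disjoint trades account for the growth. In Section~\ref{s:LB} we construct quasigroups of odd order with $(k/2-o(1))^n$ disjoint trades, which passes this threshold. The two parts are combined in Section~\ref{s:main}. The construction uses a decomposition theorem of Keevash, and we do not obtain a numerical value of $k_0$.

\section{An upper bound}\label{s:UB}

Throughout, $k\ge4$, logarithms are binary, and $H$ is the Shannon entropy.

Call two points of $\Sigma^n$ adjacent if they lie on a common line. For $a\ne b$, an \emph{$\{a,b\}$-component} of a quasigroup $f$ is a connected component of $f^{-1}(\{a,b\})$. It is a trade, since $a$ and $b$ can be interchanged on it. Let $C(n,k)$ be the largest number of $\{0,1\}$-components of an $n$-ary quasigroup of order $k$. We use two simple known facts.

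\begin{pro}[\cite{KPS,PK}]\label{p:product}
{\rm(a)} A component of an $n$-ary quasigroup has at least $2^n$ points.

{\rm(b)} Let $\{a_1,b_1\}\times\{a_2,b_2\}$ be an $\{a,b\}$-component of a binary quasigroup $\psi$, and let $K_i$ be an $\{a_i,b_i\}$-component of a quasigroup $f_i$, $i=1,2$. Then $K_1\times K_2$ is an $\{a,b\}$-component of $\psi(f_1(x),f_2(y))$.
\end{pro}

\begin{pro}\label{p:tau}
We have $C(m+n,k)\ge C(m,k)\,C(n,k)$. The limit
$$
\tau_k=\lim_{n\to\infty}C(n,k)^{1/n}=\sup_nC(n,k)^{1/n}
$$
exists, and $\tau_k\le k/2$, with equality for even $k$.
\end{pro}

\begin{proof}
For $k\ge4$ there is a binary quasigroup with the subquasigroup $\{0,1\}$ \cite[Lemma 2]{KPS}. So the inequality follows from Proposition~\ref{p:product}(b), and the limit exists by Fekete's lemma. By Proposition~\ref{p:product}(a), $C(n,k)\le(k/2)^{n-1}$. For even $k$ this is attained by the sum of $n$ arguments in $\ZZ_{k/2}\times\ZZ_2$.
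\end{proof}

An \emph{MDS code} in $\Sigma^m$ is a set with exactly one point on every line. The MDS codes in $\Sigma^{n+1}$ are the graphs of the $n$-ary quasigroups, and for such a quasigroup $f$ each $f^{-1}(a)$ is an MDS code in $\Sigma^n$. Call a set \emph{$r$-thin} if it has at most $r$ points on every line. For $n\ge1$ and $2\le r\le k$, let $q_r(n)$ be the logarithm of the largest number of MDS codes contained in one $r$-thin subset of $\Sigma^{n+1}$. Thus $q_k(n)=\log Q(n,k)$. We will bound $q_r$ by induction on $r$.

\begin{lemma}\label{l:two}
We have $q_2(n)\le\Trd(n,k)$ and, for $n\ge2$,
$$
\Trd(n,k)\le\frac k3\,q_2(n-1)+k^2C(n,k).
$$
\end{lemma}

\begin{proof}
Consider the MDS codes contained in a $2$-thin set $A$. Call a point variable if it belongs to some but not all of them. A line through a variable point contains exactly two points of $A$. Both are variable, and every code contains exactly one of them. Hence each connected component $K$ of the set of variable points is bipartite, and every code meets $K$ in one of the two parts. If there are $s$ components, there are at most $2^s$ codes. Exchanging the parts of $K$ turns an MDS code into an MDS code, so the projection of $K$ to $\Sigma^n$ is a trade of the corresponding quasigroup. Distinct components have disjoint projections. So $s\le\Trd(n,k)$.

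Now let $\Omega_1,\dots,\Omega_N$ be disjoint trades of $f$. Fix a change on each of them, and let $f'$ be the result of making all the changes. Let $N_a$ be the number of indices $i$ with $a\in f(\Omega_i)$. The subsets of these $N_a$ changes produce $2^{N_a}$ different preimages of $a$, all inside the $2$-thin set $f^{-1}(a)\cup f'^{-1}(a)$. Therefore $N_a\le q_2(n-1)$.

A line that meets a trade meets it at least twice. So $|f(\Omega_i)|\ge2$, and if $f(\Omega_i)=\{a,b\}$, then $\Omega_i$ is a union of $\{a,b\}$-components. The latter happens for at most $\binom k2C(n,k)$ indices $i$. Hence $3N\le\sum_aN_a+\binom k2C(n,k)$.
\end{proof}

Put
$$
\theta_k=\frac{2k^2}{4k+1};\qquad\text{then}\quad\frac k3<\theta_k<\frac k2-\frac19.
$$
The next lemma is the main step. A choice between two symbols $a$ and $b$ is recorded twice, in $f^{-1}(a)$ and in $f^{-1}(b)$. If the preimages record little beyond this, then we can pass to a thinner set and keep a fixed proportion of the entropy. The proof uses the standard device of uncrossing a submodular function.

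\begin{lemma}\label{l:key}
Let $3\le r\le k$, let $A\subseteq\Sigma^{n+1}$ be $r$-thin, and let $f$ be a random $n$-ary quasigroup, with any distribution, whose graph lies in $A$. Put $L(x)=\{a:(x,a)\in A\}$ and $\Omega=\{x\in\Sigma^n:|L(x)|\le2\}$. Then
$$
H(f|_\Omega)\le\frac{\theta_k}k\sum_{a\in\Sigma}H\bigl(f^{-1}(a)\bigr)+q_{r-1}(n).
$$
\end{lemma}

\begin{proof}
Call $x$ \emph{binary} if $|L(x)|=2$. Order the binary points. For each of them let $w_x$ be the entropy of $f(x)$ conditional on the values of $f$ at the earlier binary points. Then $h:=H(f|_\Omega)=\sum_xw_x$.

A \emph{view} is a family $\varphi=(\varphi_x)_{x\in\Sigma^n}$, where $\varphi_x$ is a partition of $L(x)$. Its value is the random tuple that lists, for every $x$, the block of $\varphi_x$ containing $f(x)$. Let $H(\varphi)$ be the entropy of this value. Let $\varphi\vee\psi$ and $\varphi\wedge\psi$ be the coarsest common refinement and the finest common coarsening, taken separately at every $x$. The value of $\varphi\vee\psi$ is equivalent to the pair of values of $\varphi$ and $\psi$, and the value of $\varphi\wedge\psi$ is determined by each of the two. Hence
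$$
H(\varphi\vee\psi)+H(\varphi\wedge\psi)\le H(\varphi)+H(\psi).
$$
Let $w(\varphi)$ be the sum of $w_x$ over the binary points at which $\varphi_x$ has two blocks. The value of $\varphi$ determines $f$ at these points, so $H(\varphi)\ge w(\varphi)$ by the chain rule. A two-element set has only two partitions, so $w(\varphi\vee\psi)+w(\varphi\wedge\psi)=w(\varphi)+w(\psi)$. Thus $\delta=H-w$ satisfies
\begin{equation}\label{e:submod}
\delta(\varphi)\ge0,\qquad\delta(\varphi\vee\psi)+\delta(\varphi\wedge\psi)\le\delta(\varphi)+\delta(\psi).
\end{equation}
In particular, $\delta(\varphi\vee\psi)\le\delta(\varphi)+\delta(\psi)$.

Let $\alpha_a$ be the view that separates the symbol $a$ from the rest of each list $L(x)$. Its value is equivalent to $f^{-1}(a)$. The list of a binary point is split by exactly two of these views, so
\begin{equation}\label{e:Delta}
\Delta:=\sum_a\delta(\alpha_a)=\sum_aH\bigl(f^{-1}(a)\bigr)-2h.
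\end{equation}

Put $g=r-1$ and write $k=mg+u$ with $m\ge1$ and $0\le u<g$. Split $\Sigma$ at random into $m$ groups of size $g$ and one group of size $u$. Two given symbols fall into one group with probability
$$
\frac{mg(g-1)+u(u-1)}{k(k-1)}\ge\frac g{2k}.
$$
Indeed, this inequality is equivalent to $mg(g-2)+(u-1)(2u-g)\ge0$. The second term is negative only for $2\le u<g/2$, and then it is at least $-g(g-2)$. So we can fix a partition $\Sigma=B_1\cup\dots\cup B_s$ with all $|B_t|\le g$ such that the binary points whose lists lie inside a group have total weight $w_x$ at least $gh/(2k)$.

Call the nonempty sets $L(x)\cap B_t$ the \emph{pieces} of $L(x)$, and order them by $t$. Let $\zeta_i$ be the view whose blocks at $x$ are the last $i$ pieces (all the pieces, if there are fewer) and the union of the remaining pieces. The view $\zeta_0$ is trivial. A list has at most $g+1$ pieces, so $\zeta_g$ splits every list into its pieces. We claim that
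\begin{equation}\label{e:step}
\delta(\zeta_{i+1})\le\delta(\zeta_i)+\Delta.
\end{equation}

Put $\beta_t=\bigvee_{a\in B_t}\alpha_a$, so that $\sum_t\delta(\beta_t)\le\Delta$. Put $\omega_0=\zeta_i$ and $\omega_t=\omega_{t-1}\vee\beta_t$. Applying (\ref{e:submod}) to the pairs $\omega_{t-1},\beta_t$ and summing over $t$, we get
\begin{equation}\label{e:telescope}
\sum_{t=1}^s\delta(\omega_{t-1}\wedge\beta_t)\le\delta(\zeta_i)+\Delta.
\end{equation}
Let us find $\omega_{t-1}\wedge\beta_t$ at a point $x$. Put $P=L(x)\cap B_t$. The blocks of $\beta_t$ are the singletons of $P$ and the set $L(x)\setminus P$. If $P$ is empty, the common coarsening is trivial. If $P$ is one of the last $i+1$ pieces, then it is a block of $\omega_{t-1}$, because $\zeta_i$ separates it from the later pieces and $\beta_1,\dots,\beta_{t-1}$ separate it from the earlier ones. In this case the common coarsening has the blocks $P$ and $L(x)\setminus P$. In the remaining case $P$ and the next piece lie in one block of $\omega_{t-1}$, and the common coarsening is trivial. Therefore
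$$
\bigvee_{t=1}^s(\omega_{t-1}\wedge\beta_t)=\zeta_{i+1},
$$
and (\ref{e:telescope}) implies (\ref{e:step}).

By (\ref{e:step}) and the choice of the groups,
$$
H(\zeta_g)=w(\zeta_g)+\delta(\zeta_g)\le h-\frac{gh}{2k}+g\Delta.
$$
The value of $\zeta_g$ determines, for every $x$, the group $B_{t(x)}$ that contains $f(x)$. So it determines the set $A'=\{(x,a):a\in B_{t(x)}\}$, which contains the graph of $f$. This set is $g$-thin, since $|B_t|\le g$ and every line of $\Sigma^n$ has exactly $|B_t|$ points with $t(x)=t$. Consequently,
$$
h\le H(f)\le H(\zeta_g)+q_g(n)\le h-\frac{gh}{2k}+g\Delta+q_g(n).
$$
Hence $h/(2k)\le\Delta+q_g(n)$. By (\ref{e:Delta}),
$$
\Bigl(2+\frac1{2k}\Bigr)h\le\sum_aH\bigl(f^{-1}(a)\bigr)+q_{r-1}(n),
$$
and it remains to note that $2+1/(2k)=k/\theta_k$.
\end{proof}

Lemma~\ref{l:key} bounds only the entropy at the points with short lists. To make the other points negligible we use the random lexicographic order of Linial and Luria \cite{LL}, on a bounded number of coordinates.

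\begin{lemma}\label{l:rec}
If $3\le r\le k$ and $1\le j<n$, then
$$
q_r(n)\le\theta_k\,q_r(n-1)+k^2(k/3)^j\,q_r(n-j)+k^j\,q_{r-1}(n-j).
$$
\end{lemma}

\begin{proof}
Take an $r$-thin set $A$ attaining $q_r(n)$, and let $f$ be uniformly distributed on the quasigroups with graph in $A$. For $y\in\Sigma^j$ and $z\in\Sigma^{n-j}$ write $f_y(z)=f(y,z)$. Then $H(f_y)\le q_r(n-j)$ and $H(f^{-1}(a))\le q_r(n-1)$.

Choose a linear order of $\Sigma$ for each of the first $j$ coordinates, and let $\prec$ be the resulting lexicographic order of $\Sigma^j$. Put $P_y=(f_{y'})_{y'\prec y}$. Let $L_y(z)$ consist of the symbols $a$ such that $(y,z,a)\in A$ and $a\ne f(y',z)$ for all $y'\prec y$ adjacent to $y$. These lists are determined by $P_y$, and they define an $r$-thin set containing the graph of $f_y$. Put $\Omega_y=\{z:|L_y(z)|\le2\}$. By the chain rule,
\begin{equation}\label{e:chain}
q_r(n)=\sum_yH\bigl(f_y|_{\Omega_y}\bigm|P_y\bigr)+\sum_yH\bigl(f_y\bigm|P_y,\,f_y|_{\Omega_y}\bigr).
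\end{equation}

Apply Lemma~\ref{l:key} to $f_y$ conditioned on each value of $P_y$. Since
$$
\sum_yH\bigl(f_y^{-1}(a)\bigm|P_y\bigr)\le H\bigl(f^{-1}(a)\bigr)\le q_r(n-1),
$$
the first sum in (\ref{e:chain}) is at most $\theta_kq_r(n-1)+k^jq_{r-1}(n-j)$. This holds for every choice of the orders.

For the second sum, fix an order of $\Sigma^{n-j}$. For a function $g:\Sigma^{n-j}\to\Sigma$ put
$$
p_{y,z}(g)=\Pr\bigl(f_y(z)=g(z)\bigm|f_y(z')=g(z')\text{ for all }z'<z\bigr),
$$
with the value $1/k$ if the condition has probability zero. The random variables $\xi_{y,z}=-\log p_{y,z}(f_y)$ are nonnegative and do not depend on $\prec$. They satisfy $\mathbb E\sum_z\xi_{y,z}=H(f_y)$. Once $P_y$ and $f_y|_{\Omega_y}$ are fixed, $\prod_{z\notin\Omega_y}p_{y,z}(g)$ is a probability distribution on the functions $g$ with the given restriction to $\Omega_y$. By Gibbs' inequality,
\begin{equation}\label{e:gibbs}
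H\bigl(f_y\bigm|P_y,\,f_y|_{\Omega_y}\bigr)\le\mathbb E\sum_{z\notin\Omega_y}\xi_{y,z}.
\end{equation}

Now choose the $j$ orders uniformly and independently. Fix $f$, $y$, $z$ and two distinct symbols other than $f(y,z)$. In each of the first $j$ directions, these symbols occur at two other points of the line through $(y,z)$. Both symbols can belong to $L_y(z)$ only if $(y,z)$ is the first of the three points in every one of these directions. This has probability $3^{-j}$. So $z\notin\Omega_y$ with probability at most $k^23^{-j}$. By (\ref{e:gibbs}), for some choice of the orders the second sum in (\ref{e:chain}) is at most
$k^23^{-j}\sum_yH(f_y)\le k^2(k/3)^jq_r(n-j)$.
\end{proof}

\begin{theorem}\label{t:upper}
Let $k\ge4$ and put $T_\lambda(n)=\max_{1\le m\le n}\lambda^{n-m}C(m,k)$.

{\rm(a)} If $\lambda>k/3$, then $\Trd(n,k)\le c\,T_\lambda(n)$.

{\rm(b)} If $\lambda>\theta_k$, then $\log_2Q(n,k)\le c\,T_\lambda(n)$.

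\noindent In both cases $c$ depends only on $k$ and $\lambda$.
\end{theorem}

\begin{proof}
We have $T_\lambda(n)\ge C(n,k)\ge1$ and $T_\lambda(n-i)\le\lambda^{-i}T_\lambda(n)$. Take $c_2\ge\Trd(1,k)$ with $(1-k/(3\lambda))c_2\ge k^2$. Lemma~\ref{l:two} and induction on $n$ give $q_2(n)\le\Trd(n,k)\le c_2T_\lambda(n)$. This proves (a).

Let $\lambda>\theta_k$. Since $\theta_k>k/3$, we can fix $j$ such that
$$
\kappa:=\frac{\theta_k}\lambda+k^2\Bigl(\frac k{3\lambda}\Bigr)^j<1.
$$
Suppose that $q_{r-1}(n)\le c_{r-1}T_\lambda(n)$ for all $n$. Choose $c_r$ such that $(1-\kappa)c_r\ge(k/\lambda)^jc_{r-1}$ and $q_r(n)\le c_r$ for $n\le j$. By Lemma~\ref{l:rec} and induction on $n$, we get $q_r(n)\le c_rT_\lambda(n)$ for all $n$. The case $r=k$ is (b).
\end{proof}

\section{A lower bound}\label{s:LB}

In a latin square of odd order, the cells carrying two given symbols cannot be split into $2\times2$ subsquares. In the construction of \cite{PK}, a superposition of binary quasigroups, this costs a factor $1-\Theta(1/k)$ for every argument. We will construct $d$-ary quasigroups in which such a factor is lost only once for all $d$ arguments. The effect is analogous to Bohman's limit theorem for the Shannon capacities of odd cycles \cite{Bohman}; the construction is different.

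In this section $d\ge3$ is fixed, $k$ is odd and sufficiently large, and the constants in $O(\cdot)$ depend only on $d$. A \emph{box} is a product of $d$ two-element subsets of $\Sigma$. The numbers $c\in\{0,\dots,(k-3)/2\}$ are \emph{colours}; the colour $c$ stands for the pair of symbols $\{2c,2c+1\}$. The remaining symbol $k-1$ will occupy the MDS code
$$
Z=\{x\in\Sigma^d:x_1+\dots+x_d\equiv0\pmod k\}.
$$

A \emph{switching set} is a set $J$ with a partition $J=J^+\cup J^-$ such that every line meeting $J$ contains exactly one point of $J^+$ and exactly one point of $J^-$. For each colour we first place a small switching set that removes all divisibility obstacles. Then we fill the rest of $\Sigma^d$ with boxes. Correcting divisibility by a sparse family of bounded configurations is a common technique in design theory, see, e.g., \cite{GKLO}. We use the following configuration.

\begin{pro}\label{p:gadget}
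Let $h=2d+2$. There is a switching set $W\subset\ZZ_h^d$ that meets no line through the origin and such that, for every $j$-face $F$ with $j\ge1$, the number $|W^+\cap F|$ is congruent modulo $2^{j-1}$ to $-1$ if $0\in F$, and to $0$ otherwise.
\end{pro}

\begin{proof}
Let $\pi$ be the permutation of $\ZZ_h$ that fixes $0$ and has the cycle $(1,2,\dots,h-1)$. Consider the MDS codes $M=\{v:\sum v_i=0\}$ and $M'=\{v:\sum\pi(v_i)=0\}$. For $a\ne0$ we have $\pi(a)-a\in\{1,2\}$ in $\ZZ_h$. Since $2d<h$, it follows that $M\cap M'=\{0\}$. Put $W^+=M\setminus\{0\}$ and $W^-=M'\setminus\{0\}$. The congruence holds because $|M\cap F|=h^{j-1}$ and $h$ is even.
\end{proof}

\begin{lemma}\label{l:plant}
There are pairwise disjoint switching sets $J_c\subset\Sigma^d\setminus Z$, one for each colour, such that

{\rm(a)} $|J_c^+\cap F|\equiv k^{j-1}\pmod{2^{j-1}}$ for every $j$-face $F$ with $j\ge1$;

{\rm(b)} $|J_c^+|\le4k^{d-2}$;

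{\rm(c)} every plane contains $O(\sqrt k)$ points of each $J_c$, and every line contains $O(\sqrt k)$ points of $\bigcup_cJ_c$.
\end{lemma}

It is essential that the constant in (b) does not depend on $d$.

\begin{proof}
\emph{Step 1: the main part of $J_c$.} Let $D$ be the odd part of $d!$. By the Chinese remainder theorem there is $u$ with $0\le u<3D\cdot2^d$, $u\equiv0\pmod{2^d}$ and $k-u\equiv3\pmod{3D}$. Then $k=3t+u$, where $t$ is odd and coprime to $d!$. Split $\Sigma$ into the intervals $I_v=\{3v,3v+1,3v+2\}$, $0\le v\le t-2$, and a last interval $I_{t-1}$ of size $3+u$. All the sizes are congruent to $3$ modulo $2^d$. Call a product of $d$ of these intervals a \emph{brick}, and call it \emph{regular} if all its sides have size $3$.

Write $\rho(a)=v$ for $a\in I_v$, and put
$$
\sigma_l(x)=\sum_{i=1}^di^{\,l-1}\rho(x_i)\bmod t,\qquad l=1,2,3.
$$
Vandermonde determinants with nodes in $\{1,\dots,d\}$ are invertible modulo $t$. So, when all but $l$ of the numbers $\rho(x_i)$ are fixed, any prescribed values of $\sigma_1,\dots,\sigma_l$ are attained for exactly one choice of the remaining $l$ numbers.

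We have $x_i=3\rho(x_i)+O(1)$ and $k=3t+O(1)$, so $\sigma_1$ takes only $O(1)$ values on $Z$. There are $3t/2+O(1)$ colours. Hence we can assign to them distinct pairs $(a_c,b_c)\in\ZZ_t\times\{0,1\}$ with $a_c\notin\sigma_1(Z)$. Define the unions of bricks
$$
E_c=\{x:\sigma_1(x)=a_c,\ \sigma_2(x)=b_c\},\qquad E'_c=\{x\in E_c:\sigma_3(x)=0\},
$$
and $E=\bigcup_cE_c$. The sets $E_c$ are disjoint from each other and from $Z$. A plane meets exactly one brick of $E_c$. A line meets at most two bricks of $E$, because $\sigma_2\in\{0,1\}$ on $E$. It follows that for every $j$-face $F$
\begin{equation}\label{e:sparse}
|E_c\cap F|=O(k^{j-2})\quad(j\ge2),\qquad|E\cap F|=O(k^{j-1})\quad(j\ge1).
\end{equation}

Counting bricks, we find that modulo $2^d$ we have $|E_c\cap F|\equiv3^jt^{j-2}$ for $j\ge2$ and $|E'_c\cap F|\equiv3^jt^{j-3}$ for $j\ge3$. Therefore, for all $j\ge1$,
\begin{equation}\label{e:cong}
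|E_c\cap F|+(t^2-t)|E'_c\cap F|\equiv3k^{j-1}\pmod{2^{j-1}}.
\end{equation}
Indeed, for $j\ge3$ the left side is congruent to $3(3t)^{j-1}$, for $j=2$ both sides are odd, and for $j=1$ there is nothing to prove.

Let $G_c^+$ and $G_c^-$ consist of the points of the regular bricks of $E_c$ whose coordinate sum is congruent modulo $3$ to $0$ and to $1$, respectively. No line meets two bricks of $E_c$, so $G_c=G_c^+\cup G_c^-$ is a switching set. We have $|G_c^+|\le3^{d-1}t^{d-2}\le3k^{d-2}$. If $R_c$ is the union of the irregular bricks of $E_c$, then $3|G_c^+\cap F|=|E_c\cap F|-|R_c\cap F|$ for $j\ge1$. Define $\mu_c(x)\in\{0,\dots,2^d-1\}$ by
$$
3\mu_c(x)\equiv-\chi_{R_c}(x)-(t^2-t)\chi_{E'_c}(x)\pmod{2^d},
$$
where $\chi$ denotes the characteristic function. Then (\ref{e:cong}) becomes
\begin{equation}\label{e:residue}
|G_c^+\cap F|-\sum_{x\in F}\mu_c(x)\equiv k^{j-1}\pmod{2^{j-1}}.
\end{equation}
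The function $\mu_c$ is supported on $R_c\cup E'_c$, which is a subset of $E_c$ of size $O(k^{d-3})$.

\emph{Step 2: the correction.} A \emph{copy centred at $x$} is the image of the set $W$ from Proposition~\ref{p:gadget} under a product of injections $\iota_i:\ZZ_h\to\Sigma$ with $\iota_i(0)=x_i$, $i=1,\dots,d$. It is a switching set. For every $c$ and $x$, take $\mu_c(x)$ copies of colour $c$ centred at $x$, choosing all the injections uniformly and independently.

Let $F$ be a $j$-face, $0\le j\le2$. Suppose that exactly $e$ of its fixed coordinates differ from those of $x$. A copy centred at $x$ meets $F$ with probability $O(k^{-e})$. If $e+j\le1$, the probability is zero, because $F$ lies in a line through $x$. The centres with a given $e$ lie in $O(1)$ faces of dimension $e+j$. So (\ref{e:sparse}) gives the following estimate.

\begin{itemize}
\item[$(*)$] The expected number of copies meeting $F$ is $O(k^{j-1})$, and the expected number of those of a given colour is $O(k^{j-2})$.
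\end{itemize}

Put $s=\lceil\sqrt k\,\rceil$ and consider bad events of three types.

\begin{enumerate}
\item A given copy, of colour $c$, meets $E\cup Z$, or some line meets both this copy and $E_c$.
\item Two given copies intersect, or they have the same colour and some line meets both.
\item A given set of $s$ copies all meet a given line, or they have the same colour and all meet a given plane.
\end{enumerate}

Every point of $W$ has a nonzero coordinate, and every line meeting $W$ has a nonzero fixed coordinate. The image of such a coordinate is uniform on $k-1$ values and independent of the other coordinates. A line contains $O(1)$ points of $E\cup Z$, and a plane contains $O(1)$ points of $E_c$. So an event of type 1 has probability $O(1/k)$.

A copy has $O(1)$ points and meets $O(1)$ lines. Condition on its position and apply $(*)$ with $j=0,1$ to the other copies. This shows that the probabilities of the events of type 2 involving it sum to $O(1/k)$. By $(*)$ with $j=1,2$ and independence, the probabilities of all the events of type 3 sum to at most $k^{O(1)}O(1)^s/s!=o(1)$.

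A bad event involves at most $s$ copies. So the probabilities of the bad events sharing a copy with it, itself included, sum to $O(s/k)+o(1)\le1/4$. By the Lov\'asz local lemma (\cite[Lemma 5.1.1]{AS}, with weights equal to twice the probabilities), we can place the copies so that no bad event occurs.

Let $J_c$ be the union of $G_c$ and the copies of colour $c$. No line meets two of these constituents, so $J_c$ is a switching set. The sets $J_c$ are disjoint from each other and from $Z$. The preimage of a $j$-face under a product of injections is empty or a $j$-face. Hence Proposition~\ref{p:gadget} and (\ref{e:residue}) give (a). We have $|J_c^+|\le3k^{d-2}+O(k^{d-3})$, which gives (b). Finally, (c) follows from (\ref{e:sparse}) and the absence of events of type 3.
\end{proof}

To fill in the boxes, we consider $d$-uniform hypergraphs with $d+1$ parts $V_0,\dots,V_d$. A set of vertices is \emph{partite} if it has at most one vertex in each part; all edges are required to be partite. The \emph{degree vector} of a partite set $e$ is $(n_0,\dots,n_d)$, where $n_i$ is the number of edges that contain $e$ and miss $V_i$. Let $\mathcal H$ be the hypergraph with parts of sizes $1,2,\dots,2$ whose edges are all the partite $d$-sets. We need the following special case of Keevash's theorem on generalised partite decompositions, \cite[Theorem 3.2]{KCol} and \cite[Theorem 7.8]{KII}. Condition (i) implies the density and typicality hypotheses of that theorem, and (ii) is its divisibility hypothesis.

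\begin{pro}[Keevash]\label{p:keevash}
For every $d\ge3$ there is $\varepsilon>0$ such that the following holds for all sufficiently large $k$. Let $\mathcal G$ be a hypergraph as above with $k/3\le|V_i|\le k$ for all $i$. Suppose that

{\rm(i)} every partite $(d-1)$-set forms an edge with all but at most $\varepsilon k$ vertices of the two parts that it misses;

{\rm(ii)} the degree vector of every partite set in $\mathcal G$ is an integer multiple of the degree vector of a partite set in $\mathcal H$ that meets the corresponding parts.

\noindent Then the edges of $\mathcal G$ can be partitioned into copies of $\mathcal H$, each with its $i$th part in $V_i$.
\end{pro}

\begin{lemma}\label{l:block}
For every $d\ge3$ and every sufficiently large odd $k$, there is a $d$-ary quasigroup of order $k$ in which, for each colour $c$, the number of $\{2c,2c+1\}$-components is at least $(1-4/k)(k/2)^{d-1}$.
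\end{lemma}

\begin{proof}
Take the sets $J_c$ from Lemma~\ref{l:plant}. Call the points outside $Z\cup\bigcup_cJ_c$ \emph{free}. Let $V_0$ be the set of colours, and let $V_1,\dots,V_d$ be disjoint copies of $\Sigma$. Identify a face with the partite set of its fixed coordinates. The edges of $\mathcal G$ are the free points and the sets $\ell\cup\{c\}$, where $\ell$ is a line that misses $J_c$.

A partite $(d-1)$-set is either a line, or a plane together with a colour. By Lemma~\ref{l:plant}(c), a line has $O(\sqrt k)$ points that are not free and meets $O(\sqrt k)$ of the sets $J_c$. Also, a plane contains $O(\sqrt k)$ lines meeting a given $J_c$. So (i) holds.

Condition (ii) is trivial for sets of size at least $d$. Let $F$ be a $j$-face with $j\ge1$. By Lemma~\ref{l:plant}(a), the numbers
$$
N_c(F)=\frac{k^{j-1}-|J_c^+\cap F|}{2^{j-1}}
$$
are integers. In each of the $j$ directions of $F$, exactly $2^{j-1}N_c(F)$ of its lines miss $J_c$. The corresponding number in $\mathcal H$ is $2^{j-1}$. So (ii) holds for $F\cup\{c\}$, with the multiplier $N_c(F)$. The number of free points in $F$ is
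$$
k^j-k^{j-1}-2\sum_c|J_c^+\cap F|=2^j\sum_cN_c(F),
$$
and the corresponding number in $\mathcal H$ is $2^j$. So (ii) holds for $F$, with the multiplier $\sum_cN_c(F)$.

A copy of $\mathcal H$ is a box together with a colour. Thus Proposition~\ref{p:keevash} partitions the free points into coloured boxes with the following property. For every line $\ell$ and colour $c$, either $\ell$ meets $J_c$ and no box of colour $c$, or $\ell$ misses $J_c$ and meets exactly one box of colour $c$. Put the symbol $k-1$ on $Z$, the symbol $2c$ on $J_c^+$ and the symbol $2c+1$ on $J_c^-$. Fill every box of colour $c$ with $2c$ and $2c+1$ in a chessboard pattern. Then every line contains every symbol once. Each box of colour $c$ is a $\{2c,2c+1\}$-component, and there are $N_c(\Sigma^d)$ of them. By Lemma~\ref{l:plant}(b), this number is at least $(1-4/k)(k/2)^{d-1}$.
\end{proof}

\begin{theorem}\label{t:lower}
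For every $d\ge3$ and all sufficiently large $k$,
$$
\frac k2-\frac4d\le\tau_k\le\frac k2.
$$
Thus $k/2-\tau_k\to0$ as $k\to\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:tau}, only the lower bound for odd $k$ needs a proof. For odd $k\ge7$, \cite[Proposition 5]{PK} gives a binary quasigroup $\psi$ with $(k-1)/2$ components for each pair $\{2c,2c+1\}$, all but one of the form $\{2a,2a+1\}\times\{2b,2b+1\}$.

Let $g$ be a $d$-ary quasigroup with at least $N$ components for each such pair. Put $g_1=g$ and $g_{m+1}(x,y)=\psi(g_m(x),g(y))$. By Proposition~\ref{p:product}(b) and induction, the $md$-ary quasigroup $g_m$ has at least $\left(\frac{k-3}2\right)^{m-1}N^m$ components for each pair. Hence
\begin{equation}\label{e:iterate}
\tau_k^{\,d}\ge\frac{k-3}2\,N.
\end{equation}
With $g$ from Lemma~\ref{l:block}, we obtain $\tau_k^{\,d}\ge(k/2)^d(1-7/k)$. Since $\ln(1-7/k)\ge-7/(k-7)$, for $k\ge56$ this gives
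$$
\tau_k\ge\frac k2\Bigl(1-\frac7{d(k-7)}\Bigr)\ge\frac k2-\frac4d,
$$
as required.
\end{proof}

\section{The number of $n$-ary quasigroups and the trade number}\label{s:main}

To combine the two bounds, we compare $T_\lambda(n)$ with $C(n,k)$.

\begin{pro}\label{p:compare}
If $0<\lambda<\tau_k$, then $T_\lambda(n)\le c\,C(n,k)$, where $c$ depends only on $k$ and $\lambda$.
\end{pro}

\begin{proof}
By the definition of $\tau_k$, there is $c\ge1$ such that $\lambda^i\le c\,C(i,k)$ for all $i\ge1$. By Proposition~\ref{p:tau}, for $m<n$ we get $\lambda^{n-m}C(m,k)\le c\,C(n-m,k)\,C(m,k)\le c\,C(n,k)$.
\end{proof}

For the trade number alone, the order need not be large.

\begin{pro}\label{p:trd}
For every $k\ge6$ there is a constant $c$ such that
$$
C(n,k)\le\Trd(n,k)\le c\,C(n,k)
$$
for all $n$. In particular, $\log_2\Trd(n,k)\sim n\log_2\tau_k$.
\end{pro}

\begin{proof}
For even $k$ we have $\tau_k=k/2$. For odd $k\ge7$, the derivation of (\ref{e:iterate}) with $d=2$ and $g=\psi$ gives $\tau_k^2\ge(k-1)(k-3)/4>k^2/9$; this is the bound of \cite{PK}. So we can choose $\lambda$ with $k/3<\lambda<\tau_k$ and apply Theorem~\ref{t:upper}(a) and Proposition~\ref{p:compare}.
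\end{proof}

\begin{theorem}\label{t:main}
There is $k_0$ such that for every $k\ge k_0$ and all $n\ge1$
$$
C(n,k)\le\Trd(n,k)\le\log_2Q(n,k)\le c_k\,C(n,k),
$$
where $c_k$ depends only on $k$. Consequently,
$$
\lim_{n\to\infty}\frac{\log_2\log_2Q(n,k)}n=\lim_{n\to\infty}\frac{\log_2\Trd(n,k)}n=\log_2\tau_k,
$$
where $\tau_k=k/2-o(1)$ as $k\to\infty$.
\end{theorem}

\begin{proof}
The first two inequalities hold for all $k$. By Theorem~\ref{t:lower} with $d=36$, for all sufficiently large $k$ we have $\tau_k\ge k/2-1/9>\theta_k$. Choose $\lambda$ with $\theta_k<\lambda<\tau_k$. Theorem~\ref{t:upper}(b) and Proposition~\ref{p:compare} give the third inequality. The remaining statements follow from Proposition~\ref{p:tau} and Theorem~\ref{t:lower}.
\end{proof}

\section{Conclusion}

Finitely many odd orders are left open, and we have no explicit list of them. The proof of Theorem~\ref{t:main} uses the size of $k$ only through the inequality $\tau_k>\theta_k$. By Proposition~\ref{p:tau}, one $n$-ary quasigroup of order $k$ in which the number of $\{0,1\}$-components exceeds $\theta_k^{\,n}$ is enough to establish the theorem for that order. For every $k\ge4$, Theorem~\ref{t:upper} gives
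$$
\limsup_{n\to\infty}\bigl(\log_2Q(n,k)\bigr)^{1/n}\le\max\{\tau_k,\theta_k\}.
$$
So, if the conjecture fails for some order, then $\log_2Q(n,k)\le\theta_k^{\,n+o(n)}$ for that order.

\begin{problem}
Is $\log_2Q(n,k)=O(\Trd(n,k))$ for every fixed odd $k\ge5$?
\end{problem}

We have not found the exact value of $\tau_k$ for any odd $k\ge5$. Like a Shannon capacity, it is defined as the limit of a supermultiplicative packing problem. Theorem~\ref{t:lower} shows that $\tau_k>(k-1)/2$ for large odd $k$, so the unpaired symbol does increase the growth rate.

\begin{problem}
Is $\tau_k<k/2$ for every odd $k\ge5$? If so, how fast does $k/2-\tau_k$ tend to zero?
\end{problem}

\end{document}
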